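\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=2.4cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathfrak F}
\newcommand{\X}{\mathfrak X}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cB}{\mathcal B}
\newcommand{\sR}{\mathsf R}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\li}{li}

\begin{document}
\title[Hausdorff measures and Hurwitz continued fractions]{Hausdorff measures of Hurwitz continued fractions with large partial quotients}
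\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $a_n(z)$ be the $n$th Hurwitz partial quotient of a complex number $z$. Bugeaud, Gonz\'alez Robert and Hussain computed the Hausdorff dimension of
\[
E(\Phi)=\{z: |a_n(z)|\ge\Phi(n)\text{ for infinitely many }n\}.
\]
We prove that the Hausdorff measure $\cH^f(E(\Phi))$ is zero or full for every $\Phi$ and every gauge function $f$. We decide explicitly which case occurs, for arbitrary $\Phi$, when $f$ is regularly varying of index in $[0,1)\cup(1,2)$, when $f$ is submultiplicative of index $2$ with $f(r)/r^2$ non-increasing, and when $f(r)=r(\log 1/r)^\beta$. In particular, we find $\cH^s(E(\Phi))$ for every $s$.

We also show that no Jarn\'ik-type criterion can cover all gauges. For a certain regularly varying $f$ of index $1$, the non-decreasing $\Phi$ with $\cH^f(E(\Phi))=0$ do not form a Borel set.
\end{abstract}
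\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An irrational $x\in(0,1)$ is determined by the partial quotients $A_1(x),A_2(x),\ldots$ of its regular continued fraction. By the Borel--Bernstein Theorem, the set $E_{\mathbb R}(\Phi)$ of those $x$ with $A_n(x)\ge\Phi(n)$ infinitely often has zero or full Lebesgue measure according as $\sum 1/\Phi(n)$ converges or diverges. Following work of Good \cite{Good} and {\L}uczak \cite{Luc}, Wang and Wu \cite{WW} found its Hausdorff dimension for every $\Phi$. For well approximable numbers one knows more than the dimension: Jarn\'ik's theorem \cite{Jar} says that their Hausdorff measures are zero or full, and that a series decides between the two cases. Similar laws hold for Dirichlet non-improvable numbers \cite{BHS,HKWW} and for shrinking targets of finite conformal systems \cite{AB}.

In the complex plane there is the nearest-integer algorithm of A.~Hurwitz \cite{Hur}. Its Borel--Bernstein Theorem is due to Gonz\'alez Robert \cite{GR}, and Park \cite{Park} extended it to the other Euclidean imaginary quadratic fields. Bugeaud, Gonz\'alez Robert and Hussain \cite{BGH} proved the analog of the Wang--Wu theorem. Later dimension results include those of He and Xiao \cite{HX} on products of consecutive partial quotients and of Nakajima and Takahasi \cite{NT} on restricted digits. Here we pass from Hausdorff dimension to Hausdorff measure.

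Let $\F=\{z\in\mathbb C:-\frac12\le\Re z,\Im z<\frac12\}$ and $\X=\F\setminus\mathbb Q(i)$. Each $z\in\X$ has an infinite sequence of partial quotients $a_n(z)\in\mathbb Z[i]$. We write $q(\ba)$ for the denominator of the finite continued fraction given by a word $\ba$, and $\sR(n)$ for the set of regular words of length $n$ (see Section \ref{S:basics}). For $\Phi:\N\to[2,\infty)$, put
\[
E(\Phi)=\{z\in\X:|a_n(z)|\ge\Phi(n)\text{ for infinitely many }n\in\N\}.
\]
The restriction $\Phi\ge2$ is harmless, because $E(\Phi)$ and $E(\max\{\Phi,2\})$ either coincide or both have full Lebesgue measure. For $1<s\le 2$, let
\[
P(s)=\lim_{n\to\infty}\frac1n\log\sum_{\ba\in\sR(n)}|q(\ba)|^{-2s}.
\]

\begin{thm}[Bugeaud, Gonz\'alez Robert, Hussain \cite{BGH}]\label{T:BGH}
Let $\log B=\liminf\frac1n\log\Phi(n)$ and $\log b=\liminf\frac1n\log\log\Phi(n)$. The Hausdorff dimension of $E(\Phi)$ is $2$ if $B=1$, the root $s_B$ of $P(s)=s\log B$ if $1<B<\infty$, and $2/(1+b)$ if $B=\infty$.
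\end{thm}

A \textbf{gauge} is a continuous non-decreasing function $f:[0,\infty)\to[0,\infty)$ that vanishes exactly at $0$, and $\cH^f$ is the associated Hausdorff measure. We say that $A\subseteq\F$ is \textbf{$\cH^f$-full} if $\cH^f(A\cap U)=\cH^f(U)$ for every open $U\subseteq\F$. When $f(r)/r^2\to\infty$ as $r\to0$, such a set has infinite measure.

A complete analog of Jarn\'ik's theorem would have two parts, both valid for all $f$ and $\Phi$: a zero--full law, and a criterion deciding between the two cases. We show that the first part is true and that the second is impossible.

The law holds for a wider class of sets. Call $A\subseteq\X$ a \textbf{tail set} if it is Borel and contains, along with any $z$, every $w\in\X$ such that $a_n(w)=a_n(z)$ for all large $n$.

\begin{thm}\label{T:law}
For every gauge $f$, every tail set is either $\cH^f$-null or $\cH^f$-full. In particular, this holds for $E(\Phi)$, whatever $\Phi$ is.
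\end{thm}

A gauge has \textbf{index} $s$ if it is regularly varying with this exponent, that is, if $f(\lambda r)/f(r)\to\lambda^s$ as $r\to0$ for each $\lambda>0$. Our criteria take different forms above, below and at index $1$. None of them assumes anything about $\Phi$.

\begin{thm}\label{T:above}
Suppose that $f$ has index $s\in(1,2]$. If $s=2$, suppose also that $f(r)/r^2$ is non-increasing near $0$ and that $f(rr')\le Cf(r)f(r')$ for some $C$ and all $r,r'\in(0,1]$. Then $E(\Phi)$ is $\cH^f$-null or $\cH^f$-full according as
\begin{equation}\label{E:series}
\sum_{n\ge0}\ \sum_{\ba\in\sR(n)}f\left(\frac1{|q(\ba)|^2\,\Phi(n+1)}\right)
\end{equation}
converges or diverges.
\end{thm}

\begin{thm}\label{T:below}
Suppose that, near $0$, the gauge $f$ is strictly increasing and $f(r)/r^\sigma$ is non-increasing for some $\sigma<1$. Fix a sufficiently large $Y_0$ and define $Y_1,Y_2,\ldots$ by
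\[
f\left(\frac1{Y_nY_{n+1}}\right)=\frac1{Y_n^2}.
\]
If there is $k\in\N$ such that $\Phi(n)\le Y_{n+k}$ for infinitely many $n$, then $E(\Phi)$ is $\cH^f$-full. Otherwise it is $\cH^f$-null.
\end{thm}

Theorem \ref{T:below} settles every gauge $f$ of index $s<1$. Indeed, for $s<\sigma<1$ the gauge $r^\sigma+\sup_{0<\lambda\le1}\lambda^\sigma f(\min\{1,r/\lambda\})$ satisfies its hypotheses and is comparable to $f$ on $(0,1]$.

\begin{thm}\label{T:one}
Let $\beta\in\mathbb R$ and $f(r)=r(\log 1/r)^\beta$ for small $r$. With $\li(x)=\int_2^x dt/\log t$, put
\[
\omega(n)=\frac{\li(2\pi\log\Phi(n))}{2\pi}-n-\Bigl(2\beta+\frac12\Bigr)\log\log n\qquad(n\ge3).
\]
Then $E(\Phi)$ is $\cH^f$-null if both of the following conditions hold, and $\cH^f$-full otherwise:
\begin{enumerate}[\rm i.]
\item $\omega$ is bounded below;
\item for every $K\in\mathbb R$ there is $\eps>0$ such that $\sum_{n:\,\omega(n)\le K}n^{\eps-1}<\infty$.
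\end{enumerate}
\end{thm}

For power functions we get the next statement, which contains Theorem \ref{T:BGH}.

\begin{cor}\label{C:power}
Let $0<s\le2$. The set $E(\Phi)$ is $\cH^s$-null in the following cases, and $\cH^s$-full in all others:
\begin{enumerate}[\rm i.]
\item $s>1$ and $\sum_n e^{nP(s)}\Phi(n)^{-s}<\infty$;
\item $s=1$ and both conditions of Theorem \ref{T:one} hold with $\beta=0$;
\item $s<1$ and $(2/s-1)^{-n}\log\Phi(n)\to\infty$.
\end{enumerate}
\end{cor}

For instance, if $1<B<\infty$, then $\cH^{s_B}(E(n^\alpha B^n))$ is infinite for $\alpha\le1/s_B$ and zero for $\alpha>1/s_B$. Section \ref{S:final} has examples in dimensions $0$, $1$ and $2$.

\begin{rem}
The three criteria are unchanged when $\Phi$ is multiplied by a constant. So they also hold when $a_n(z)$ is measured in the maximum norm, as in \cite{BGH}.
\end{rem}

Our last theorem shows that Theorem \ref{T:one} cannot be extended to all gauges of index~$1$.

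\begin{thm}\label{T:nonBorel}
There is a gauge $f$ of index $1$, with $f(r)/r^2$ non-increasing, such that
\[
\{\Phi\in[2,\infty)^{\N}:\Phi\text{ is non-decreasing and }\cH^f(E(\Phi))=0\}
\]
is not a Borel set for the product topology.
\end{thm}

The convergence of a series whose terms are Borel functions of $\Phi$ is a Borel condition. So is any condition built from such functions by means of sums, limits and quantifiers over countable sets. For the gauge in Theorem \ref{T:nonBorel}, therefore, no criterion of this kind exists.

Sections \ref{S:notation} and \ref{S:basics} fix the notation and recall known facts, and Section \ref{S:geom} gives three geometric lemmas. Theorems \ref{T:law}, \ref{T:above}, \ref{T:below}, \ref{T:one} and \ref{T:nonBorel} are proved, in this order, in Sections \ref{S:law} to \ref{S:nonBorel}. Section \ref{S:final} contains examples, a negative answer to a question from \cite{BGH}, and open problems.

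\section{Notation}\label{S:notation}

\begin{enumerate}[1.]
\item We write $x\ll y$ or $x=O(y)$ if $|x|\le Cy$, and $x\asymp y$ if $x\ll y\ll x$. Constants may always depend on $f$.
\item $\Leb$ is planar Lebesgue measure. Unless we say otherwise, ``null'' and ``almost every'' refer to $\cH^f$.
\item $\mathscr D=\{a\in\mathbb Z[i]:|a|\ge\sqrt2\}$ and $\psi=((1+\sqrt5)/2)^{1/2}$.
\item Given a gauge $f$, we put $g(r)=f(r)/r^2$ and $\varphi(t)=-\log f(e^{-t})$.
\item If $f$ has index $s$, Potter's bounds \cite[Theorem 1.5.6]{BGT} state that, for each $\eps>0$,
\begin{equation}\label{E:Potter}
\lambda^{s+\eps}f(r)\ll_\eps f(\lambda r)\ll_\eps\lambda^{s-\eps}f(r)\qquad(0<\lambda,r\le1).
\end{equation}
\item The gauges in Theorems \ref{T:above}, \ref{T:below}, \ref{T:one} and \ref{T:nonBorel} all satisfy
\begin{equation}\label{E:G}
g(r')\ll g(r)\qquad(0<r\le r'\le1).
\end{equation}
In particular, for these gauges $r\asymp r'$ implies $f(r)\asymp f(r')$ on $(0,1]$.
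\end{enumerate}

\section{Background on Hurwitz continued fractions}\label{S:basics}

For $z\in\F\setminus\{0\}$, let $a_1(z)$ be the Gaussian integer for which $Tz:=1/z-a_1(z)$ lies in $\F$. Put $a_n(z)=a_1(T^{n-1}z)$ as long as $T^{n-1}z\ne0$. These digits lie in $\mathscr D$, and there are infinitely many of them exactly when $z\in\X$. For a word $\ba=(a_1,\ldots,a_n)\in\mathscr D^n$, possibly empty, and $X\ge1$, put
\[
\cC(\ba)=\{z\in\X:a_j(z)=a_j\text{ for }j\le n\},\qquad
\cC(\ba;X)=\{z\in\cC(\ba):|a_{n+1}(z)|\ge X\}.
\]
The word $\ba$ and its \textbf{cylinder} $\cC(\ba)$ are \textbf{valid} if $\cC(\ba)\ne\emptyset$, \textbf{regular} if $\Leb(\cC(\ba))>0$, and \textbf{full} if $T^n\cC(\ba)=\X$. The valid and the regular words of length $n$ form the sets $\Omega(n)$ and $\sR(n)$. Subwords of regular words are regular, and a full word followed by a regular word is regular.

Let $\cN$ be the set of $z\in\X$ such that $T^nz\in\partial\F$ for some $n\ge0$. It lies in countably many circles and lines. Each $a_n$ is constant near any point of $\X\setminus\cN$, so all cylinders containing such a point are regular.

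Start from $p_{-1}=q_0=1$ and $p_0=q_{-1}=0$, and let $p_j=a_jp_{j-1}+p_{j-2}$ and $q_j=a_jq_{j-1}+q_{j-2}$. Then $p_nq_{n-1}-p_{n-1}q_n=\pm1$. We write
\[
q(\ba)=q_n,\qquad\rho(\ba)=|q_n|^{-2},\qquad S_n=\log|q_n|,\qquad
Q_{\ba}(w)=\frac{p_n+wp_{n-1}}{q_n+wq_{n-1}}.
\]
We have $z=Q_\ba(T^nz)$ for $z\in\cC(\ba)$. The following facts are collected in \cite[Sections 4 and 5]{BGH}; see also \cite{Hur,DN,EINN}.

\begin{prop}\label{P:known}
\begin{enumerate}[\rm i.]
\item For a valid word of length $n\ge1$ we have $|q_{n-1}|<|q_n|$ and $|q_n|\ge\psi^{n-1}$.
\item If $\ba\in\sR(n)$, then $T^n\cC(\ba)$ has one of thirteen shapes, up to boundary points. It contains all points of $\X$ in one of the four open quadrants of the square $\F$.
\item A word whose digits have modulus at least $3$ is full. An infinite sequence of such digits is the expansion of a unique point of $\X$.
\end{enumerate}
\end{prop}

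We record some consequences. By part i and the chain rule, for valid words $\ba$ and $\ba\bb$,
\begin{equation}\label{E:dist}
|Q_\ba(w)-Q_\ba(w')|\asymp\rho(\ba)|w-w'|\quad(w,w'\in\overline\F),\qquad
\rho(\ba\bb)\asymp\rho(\ba)\rho(\bb).
\end{equation}
Since $|T^nz|\asymp1/|a_{n+1}(z)|$, every $z\in\cC(\ba)$ satisfies
\begin{equation}\label{E:approx}
|z-p_n/q_n|\asymp\rho(\ba)/|a_{n+1}(z)|\asymp e^{-S_n(z)-S_{n+1}(z)}.
\end{equation}
By part ii, for regular $\ba$ and $X\ge1$,
\begin{equation}\label{E:area}
\Leb(\cC(\ba;X))\asymp\rho(\ba)^2X^{-2},\qquad\text{and hence}\qquad\sum_{\ba\in\sR(n)}\rho(\ba)^2\asymp1.
\end{equation}
Part ii also provides, for each regular $\ba$, a digit $d\in\{\pm3\pm3i\}$ such that $\ba d$ is full. We fix one and write $\ba^*=\ba d$. Note that $\rho(\ba^*)\asymp\rho(\ba)$.

Lastly, for a digit $b$ we have $\rho(\ba b)=\rho(\ba)|b+\xi|^{-2}$, where $\xi=q_{n-1}/q_n$. Counting lattice points gives
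\begin{equation}\label{E:lattice}
\sum_{b\in\mathscr D,\ \log|b|\le x}|b+\xi|^{-2}=2\pi x+O(1),\qquad
\sum_{b\in\mathscr D}|b+\xi|^{-2-\eps}\ll\frac1\eps,
\end{equation}
uniformly for $|\xi|\le1$, $x\ge0$ and $0<\eps\le2$.

\section{Geometric lemmas}\label{S:geom}

Our upper bounds combine \eqref{E:approx} with the Hausdorff--Cantelli lemma.

\begin{lem}\label{L:HC}
If the sets $U_i\subseteq\mathbb C$ have diameter $O(r_i)$ and $\sum_if(r_i)<\infty$, then almost every point lies in $U_i$ for only finitely many $i$.
\end{lem}
\begin{proof}
Cover each $U_i$ by $O(1)$ sets of diameter at most $r_i$, and use the tails of the series.
\end{proof}

For lower bounds we must pass from cylinders to discs. The geometric constructions of \cite{BGH} serve this purpose there. For our measures a lattice argument is enough.

\begin{lem}\label{L:mass}
Assume \eqref{E:G}. Let $\mu$ be a finite Borel measure on $\X$ that vanishes on cylinders which are not regular. Suppose that, for all regular $\ba$, all $b\in\mathscr D$ and all $X\ge1$,
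\begin{align}
\mu(\cC(\ba b))&\le M|b|^{-2}f(\rho(\ba)/|b|),\label{E:M1}\\
\mu(\cC(\ba;X))&\le Mf(\rho(\ba)/X).\label{E:M2}
\end{align}
Then $\mu(D)\ll Mf(r)$ for every disc $D$ of radius $r\le1$. Consequently, Borel sets of positive $\mu$-measure have positive $\cH^f$-measure. If $f$ has positive index, hypothesis \eqref{E:M2} may be omitted.
\end{lem}
\begin{proof}
Let $z_0$ be the center of $D$, and take $z\in D$ all of whose prefixes are regular. Let $\ba$ be its longest prefix with $\rho(\ba)\ge r$, let $p/q$ be the corresponding convergent, and let $b$ be the next digit. Since $\rho(\ba b)<r$, we have $|z-p/q|\ll\sqrt r/|q|$ by \eqref{E:approx}. As $|q|\le r^{-1/2}$, the vector
\[
\bigl(\sqrt r\,q,\ (qz_0-p)/\sqrt r\bigr)\in\mathbb C^2
\]
is bounded. Two such vectors coming from different fractions have determinant of modulus at least $1$, so their distance is $\gg1$. Thus only $O(1)$ fractions occur as $z$ varies. Each of them comes from $O(1)$ regular words, because their cylinders are disjoint, have area $\asymp|q|^{-4}$, and lie within $O(|q|^{-2})$ of $p/q$.

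It therefore suffices to consider one word $\ba$. By \eqref{E:M2}, the digits with $|b|\ge\rho(\ba)/r$ contribute at most $Mf(r)$. For the other digits, \eqref{E:M1}, \eqref{E:G} and \eqref{E:area} give
\[
\mu(\cC(\ba b))\le M\rho(\ba)^2|b|^{-4}g(\rho(\ba)/|b|)\ll Mg(r)\Leb(\cC(\ba b)).
\]
These cylinders are disjoint, meet $D$ and have diameter $O(r)$. Their total mass is thus $O(Mf(r))$. The assertion on $\cH^f$ is the Mass Distribution Principle. Finally, if $f$ has positive index, \eqref{E:Potter} yields
\begin{equation}\label{E:tail}
\sum_{|b|\ge X}|b|^{-2}f(\rho/|b|)\ll f(\rho/X)\qquad(0<\rho\le1\le X),
\end{equation}
so \eqref{E:M1} implies \eqref{E:M2} up to a constant.
\end{proof}

The next lemma is a version, for general gauges, of the Cantor sets used in \cite{Luc} and \cite[Section 9]{BGH}.

\begin{lem}\label{L:Cantor}
Assume \eqref{E:G}. Let $(y_n)$ be real numbers such that, for all large $n$,
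\[
y_n-y_{n-1}\ge2\qquad\text{and}\qquad\varphi(y_n+y_{n+1})\le2y_n-5n.
\]
Then the set of $z\in\X$ with $\log|a_n(z)|\ge y_n-y_{n-1}$ for all large $n$ is not null.
\end{lem}
\begin{proof}
Constants may depend on $(y_n)$. Put $X_n=\exp\max\{2,y_n-y_{n-1}\}$, so that $X_1\cdots X_n\asymp e^{y_n}$. Choose the digits $a_n$ independently and uniformly in the sets $\{a\in\mathscr D:X_n\le|a|<2X_n\}$, which have at least $X_n^2$ elements. This defines a probability measure $\mu$ on $\X$.

Let $\ba$ have length $n$ and suppose that $\mu(\cC(\ba b))>0$. Then $|q(\ba)|\le\prod_j(|a_j|+1)\ll3^ne^{y_n}$, so $\rho(\ba)/|b|\gg9^{-n}e^{-y_n-y_{n+1}}$. By \eqref{E:G} and $e^5>81$,
\[
f(\rho(\ba)/|b|)\gg81^{-n}e^{-\varphi(y_n+y_{n+1})}\gg e^{-2y_n}\gg\mu(\cC(\ba)).
\]
This gives \eqref{E:M2}. It also gives \eqref{E:M1}, since $\mu(\cC(\ba b))\le4|b|^{-2}\mu(\cC(\ba))$. Now apply Lemma \ref{L:mass}.
\end{proof}

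\section{Proof of Theorem \ref{T:law}}\label{S:law}

In this section $f$ is an arbitrary gauge. For $L\ge1$, a planar set of diameter $Lr$ is covered by $O(L^2)$ sets of diameter at most $r$, and by $O(L)$ such sets if it lies in $\partial\F$. Hence bi-Lipschitz maps change $\cH^f$ by a factor bounded in terms of their constants. Moreover, by \eqref{E:dist}, for valid $\ba$ and $K\subseteq\X$,
\begin{equation}\label{E:scale}
\rho(\ba)^2\cH^f(K)\ll\cH^f(Q_\ba K)\ll\cH^f(K),
\end{equation}
and $\rho(\ba)^2$ may be replaced by $\rho(\ba)$ if $K\subseteq\partial\F$.

Let $A$ be a tail set and $\bc$ a full word of length $k$. Then
\[
T^kA=\{w\in\X:Q_\bc(w)\in A\}\qquad\text{and}\qquad A=T^{-k}(T^kA).
\]
So $T^kA$ is a tail set, and $T^k$ commutes with differences of tail sets. By \eqref{E:scale}, $T^kA$ is null if and only if $A$ is null, and $T^kA$ has finite measure if $A\cap\cC(\bc)$ does.

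The key observation is that we can move a point from $TA$ to $A$ by inserting one digit, and that we may do so as late as we like.

\begin{lem}\label{L:insert}
If $A$ is a tail set with $\cH^f(A)<\infty$, then $TA\setminus A$ is null.
\end{lem}
\begin{proof}
Let $k\ge1$ and $K_k=T^kA\cap\partial\F$. Consider the words $\bc=(a,3,\ldots,3)$ of length $k$ with $|a|\ge3$. The sets $Q_\bc K_k$ are disjoint Borel subsets of $A$ of measure $\gg_k|a|^{-2}\cH^f(K_k)$. As $\sum|a|^{-2}=\infty$, each $K_k$ is null. By \eqref{E:scale}, $TA\cap\cN$ is null too.

Suppose that $TA\setminus A$ is not null. Its measure is finite, so there is a compact set $K\subseteq TA\setminus(A\cup\cN)$ with $\cH^f(K)>0$. For $m\in\N$, define a map $\iota_m$ on $K$ by
\[
\iota_m(z)=Q_{\ba^*}(T^mz)\qquad\text{for }z\in K\cap\cC(\ba),\ \ba\in\sR(m).
\]
We have $T^{m+1}\iota_m(z)=T^mz\in T^{m+1}A$, so $\iota_m(z)\in A$. The map $\iota_m$ sends $K\cap\cC(\ba)$ into $\cC(\ba)$, and by \eqref{E:dist} it is bi-Lipschitz there with absolute constants. Hence $\cH^f(\iota_mK)\ge c\,\cH^f(K)$, where $c>0$ does not depend on $m$.

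Also $|\iota_m(z)-z|\ll\psi^{-2m}$. So every neighborhood of $K$ meets $A$ in measure at least $c\,\cH^f(K)$. Since $K$ is compact and $\cH^f(A)<\infty$, it follows that $\cH^f(A\cap K)>0$. This contradicts $A\cap K=\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:law}]
Let $A$ be a tail set that is not null. If $\cH^f(A\cap U)=\infty$ for every non-empty open $U\subseteq\F$, we are done. Otherwise, since every such $U$ contains a full cylinder, there is $k$ such that $B=T^kA$ satisfies $0<\cH^f(B)<\infty$.

The tail set $B'=B\setminus TB$ is disjoint from $TB'$. By Lemma \ref{L:insert}, $TB'$ is null, and then so is $T^nB'=T^nB\setminus T^{n+1}B$ for every $n\ge0$. Thus $\cH^f(T^nB)\ge\cH^f(B)$ for all $n$. For $\ba\in\sR(n)$, \eqref{E:scale} and \eqref{E:area} now give
\[
\cH^f(B\cap\cC(\ba))\ge\cH^f(Q_{\ba^*}T^{n+1}B)\gg\cH^f(B)\Leb(\cC(\ba)).
\]
If $V\subseteq\mathbb C$ is open, Lebesgue almost all of $V\cap\F$ is covered by disjoint regular cylinders contained in $V$. So $\cH^f(B\cap V)\gg\cH^f(B)\Leb(V\cap\F)$. The finite measure $\cH^f|_B$ is outer regular and vanishes on $\F\setminus B$, whence $\Leb(\F\setminus B)=0$. It follows that $\Leb(\F\setminus A)=0$.

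The set $B$ has positive area and finite $\cH^f$-measure, so $\liminf_{r\to0}g(r)<\infty$. Then every set of area zero is $\cH^f$-null, and $A$ is $\cH^f$-full.
\end{proof}

From now on, to prove that $E(\Phi)$ is $\cH^f$-full we only need to prove that it is not null.

\section{Proof of Theorem \ref{T:above}}\label{S:above}

Fix $\sigma\in(1,s)$, so that $f(\lambda r)\ll\lambda^\sigma f(r)$ for $\lambda,r\in(0,1]$. No constant in this section depends on $\Phi$.

\subsection{Upper bound}
The set $\cN$ is null, because $f(r)/r\to0$. Every other point of $E(\Phi)$ lies in infinitely many sets $\cC(\ba;\Phi(n+1))$ with $\ba\in\sR(n)$. If \eqref{E:series} converges, then \eqref{E:approx} and Lemma \ref{L:HC} show that $E(\Phi)$ is null.

\subsection{The functions $Z_n$}
For $n\ge0$ and $0<u\le1$, put
\[
Z_n(u)=\sum_{\ba\in\sR(n)}f(\rho(\ba)u).
\]

\begin{lem}\label{L:Z}
The sums $Z_n(u)$ are finite. Uniformly in $k,m\ge0$ and $u$,
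\[
Z_{m+1}(u)\asymp Z_m(u),\qquad Z_{k+m}(u)\asymp\sum_{\ba\in\sR(k)}Z_m(\rho(\ba)u).
\]
\end{lem}
\begin{proof}
Splitting words after $k$ digits gives $\ll$ in the second estimate. With $k=1$ we get $Z_{m+1}(u)\ll\sum_a|a|^{-2\sigma}Z_m(u)\ll Z_m(u)$, and hence finiteness. The words $\ba^*\bb$ with $\ba\in\sR(k)$ and $\bb\in\sR(m)$ are distinct and regular. Therefore
\[
\sum_{\ba\in\sR(k)}Z_m(\rho(\ba)u)\ll Z_{k+m+1}(u)\ll Z_{k+m}(u).
\]
The case $k=0$ of the first inequality here is $Z_m(u)\ll Z_{m+1}(u)$.
\end{proof}

Given $L>1$, call $\ba\in\sR(n)$ \textbf{tame} if $|a_k|\le L\psi^k$ and $\rho(a_1,\ldots,a_k)\ge e^{-Lk}$ for $1\le k\le n$.

\begin{lem}\label{L:tame}
If $L$ is large enough, then for all $n$ and $u$ the tame words contribute at least half of $Z_n(u)$.
\end{lem}
\begin{proof}
By Lemma \ref{L:Z}, the words with $|a_k|>L\psi^k$ contribute
\[
\ll\sum_{|b|>L\psi^k}|b|^{-2\sigma}\sum_{\ba\in\sR(k-1)}Z_{n-k}(\rho(\ba)u)\ll(L\psi^k)^{2-2\sigma}Z_n(u).
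\]
By \eqref{E:lattice} and Lemma \ref{L:Z}, those with $\rho(a_1,\ldots,a_k)<e^{-Lk}$ contribute
\[
\ll e^{-Lk(\sigma-1)/2}\sum_{\ba\in\sR(k)}\rho(\ba)^{(\sigma+1)/2}Z_{n-k}(u)\le e^{-Lk(\sigma-1)/2}C^kZ_n(u).
\]
The constants do not depend on $L$. Sum over $k\ge1$ and take $L$ large.
\end{proof}

We fix such an $L$. It depends only on $f$.

\begin{lem}\label{L:key}
Let $\ba b$ be a tame word of length $k\le n$, with last digit $b$. Then
\[
Z_{n-k}(\rho(\ba b)u)\ll|b|^{-2}f(\rho(\ba)/|b|)\,Z_n(u).
\]
\end{lem}
\begin{proof}
Put $r=\rho(\ba)/|b|$, so that $r\gg e^{-Lk}$. We claim that
\begin{equation}\label{E:submult}
g(rw)\ll g(r)g(\psi^{-k}w)\qquad(0<w\le1).
\end{equation}
If $s=2$, this follows from the hypothesis and \eqref{E:G}. If $s<2$, then \eqref{E:Potter} gives
\[
g(rw)\ll r^{s-2-\eps}g(w)\ll r^{-2\eps}\psi^{-(2-s-\eps)k}g(r)g(\psi^{-k}w),
\]
and we take $\eps$ so small that $e^{2\eps L}\le\psi^{2-s-\eps}$.

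Let $0<v\le1$ and $w=v/|b|$. For each $\bb\in\sR(k)$ we have $\psi^{-k}w\gg\psi^{-2k}v\gg\rho(\bb)v$. By \eqref{E:submult} and \eqref{E:G},
\[
f(\rho(\ba b)v)\asymp r^2w^2g(rw)\ll|b|^{-2}f(r)\,v^2g(\rho(\bb)v).
\]
Multiply by $\rho(\bb)^2$ and sum over $\bb$. In view of \eqref{E:area}, this gives
\[
f(\rho(\ba b)v)\ll|b|^{-2}f(r)\sum_{\bb\in\sR(k)}f(\rho(\bb)v).
\]
Finally, take $v=\rho(\bc)u$, sum over $\bc\in\sR(n-k)$, and apply Lemma \ref{L:Z}.
\end{proof}

\subsection{Lower bound}

\begin{prop}\label{P:measure}
Suppose that \eqref{E:series} diverges. There is an absolutely continuous probability measure $\mu$, carried by $\{z\in\X:|a_n(z)|\ge\Phi(n)\text{ for some }n\}$, such that $\mu(D)\ll f(r)$ for every disc $D$ of radius $r\le1$.
\end{prop}
\begin{proof}
Put $u_n=1/\Phi(n+1)$ and $\zeta_n=Z_n(u_n)$. Choose $N$ with $Z:=\zeta_0+\cdots+\zeta_N\ge1$. For $0\le n\le N$, let $h_n$ be the function equal to $g(\rho(\ba)u_n)$ on $\cC(\ba;\Phi(n+1))$ for each tame $\ba\in\sR(n)$, and to $0$ elsewhere. All integrals are with respect to $\Leb$. By \eqref{E:area} and Lemma \ref{L:tame}, $\int h_n\asymp\zeta_n$.

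Let $\ba b$ be regular of length $k$. Prefixes of tame words are tame, so Lemma \ref{L:key} gives
\begin{equation}\label{E:late}
\int_{\cC(\ba b)}h_n\ll\zeta_n|b|^{-2}f(\rho(\ba)/|b|)\qquad(n\ge k).
\end{equation}
If $n<k$, then $h_n$ is constant on $\cC(\ba b)$. If this constant is not zero, then digit number $n+1$ of $\ba b$ has modulus at least $1/u_n$, so $\rho(\ba)/|b|\ll\rho(a_1,\ldots,a_n)u_n$. Hence, by \eqref{E:G},
\begin{equation}\label{E:early}
h_n\ll g(\rho(\ba)/|b|)\quad\text{on }\cC(\ba b)\qquad(n<k).
\end{equation}

Let $\nu_n(z)$ be the number of $j<n$ with $h_j(z)>0$. Summing \eqref{E:late} over $\ba\in\sR(j)$ and $|b|\ge\Phi(j+1)$, and using \eqref{E:tail}, we get $\int_{\{h_j>0\}}h_n\ll\zeta_j\zeta_n$. So $\int\nu_nh_n\ll Z\zeta_n$. By Markov's inequality there is $K$, depending only on $f$, such that $h_n'=h_n\mathbf 1_{\{\nu_n\le KZ\}}$ satisfies $\int h'_n\asymp\zeta_n$.

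Let $\mu$ be the probability measure with density proportional to $\sum_nh_n'$. At each point at most $KZ+1$ of the functions $h'_n$ are non-zero. Thus \eqref{E:late} and \eqref{E:early} give
\[
\mu(\cC(\ba b))\ll|b|^{-2}f\Bigl(\frac{\rho(\ba)}{|b|}\Bigr)+\frac{KZ+1}{Z}\,\frac{\rho(\ba)^2}{|b|^4}\,g\Bigl(\frac{\rho(\ba)}{|b|}\Bigr)\ll|b|^{-2}f\Bigl(\frac{\rho(\ba)}{|b|}\Bigr).
\]
Lemma \ref{L:mass} completes the proof.
\end{proof}

The remaining step is in the spirit of the mass transference principle \cite{BV} and of its versions for open sets \cite{KR,Zhong}. We give a direct argument.

\begin{proof}[Proof of Theorem \ref{T:above}: lower bound]
Suppose that \eqref{E:series} diverges. By Lemma \ref{L:Z}, it also diverges for each shift $\Phi(\cdot+k)$. Let $G_N$ be the union of all open discs in $\F$ throughout which some $a_n$ with $n>N$ is defined and satisfies $|a_n|\ge\Phi(n)$. Then $\bigcap_NG_N\subseteq E(\Phi)$, and $G_N$ contains every $z\in\X\setminus\cN$ with $|a_n(z)|\ge\Phi(n)$ for some $n>N$.

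Let $W\subseteq\F$ be open and $N\in\N$. We claim that $W\cap G_N$ carries an absolutely continuous measure $\mu_W$ with
\begin{equation}\label{E:muW}
\mu_W(W\cap G_N)\gg\Leb(W),\qquad\mu_W(D)\ll f(r)\quad\text{for all discs $D$ of radius }r\le1,
\end{equation}
where the constants depend only on $f$. Choose $k\ge N$ such that the regular cylinders $\cC(\ba)\subseteq W$ of length $k$ cover half the area of $W$. Let $\mu$ be given by Proposition \ref{P:measure} for $\Phi(\cdot+k+1)$, and put $\mu_W=\sum_\ba\rho(\ba)^2(Q_{\ba^*})_*\mu$, summing over these words. The first estimate follows from \eqref{E:area}.

For the second estimate, consider the words for which $\cC(\ba^*)$ meets $D$. Those with $\rho(\ba)\le r$ contribute $O(r^2)=O(f(r))$. If $\rho(\ba)>r$, then by \eqref{E:dist} the full cylinder $\cC(\ba^*)$ occupies area $\gg r^2$ within distance $O(r)$ of $D$. So there are $O(1)$ such words, and each contributes $\ll\rho(\ba)^2f(r/\rho(\ba))\ll f(r)$. This proves \eqref{E:muW}.

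Assume now that $E(\Phi)$ is null. Cover it by open discs $D_i$ of radii $r_i\le1$, with $\sum f(r_i)$ so small that the compact set $F=\overline\F\setminus\bigcup D_i$ has positive area. Let $F'\subseteq F$ be the support of $\Leb|_F$, and let $V$ be an open set that meets $F'$. For every $j$, the open set $W=(V\cap\operatorname{int}\F)\setminus\bigcup_{i\le j}\overline{D_i}$ has area at least $\Leb(V\cap F)>0$. For $j$ large, \eqref{E:muW} gives
\[
\sum_{i>j}\mu_W(D_i)<\mu_W(W\cap G_N).
\]
Hence $V\cap G_N\cap F$ has positive $\mu_W$-measure, and so positive area. This shows that each open set $G_N$ meets $F'$ in a dense subset. By Baire's theorem, $F'$ contains a point of $\bigcap G_N\subseteq E(\Phi)$. This contradicts the choice of the discs $D_i$.
\end{proof}

\section{Proof of Theorem \ref{T:below}}\label{S:below}

After slightly increasing $\sigma$, we may assume that for large $t$ the function $\varphi$ is strictly increasing and $\sigma$-Lipschitz, and that $\varphi(t)\le\sigma t$. Put $R_n=\log Y_n$. Then
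\begin{equation}\label{E:Rn}
\varphi(R_n+R_{n+1})=2R_n,\qquad\text{and so}\qquad R_{n+1}\ge(2/\sigma-1)R_n.
\end{equation}

\subsection{Upper bound}
As in {\L}uczak's argument \cite{Luc}, we cover a point at a time when its denominators grow too fast. Fix $\theta$ with $1<\theta<2/\sigma-1$, and put $\eta=(2-\sigma(1+\theta))(1-1/\theta)>0$. For a large integer $k$, let
\[
\Delta_n=R_{n+k}-S_n(z),\qquad\text{so that }\Delta_0=R_k.
\]
Call $z$ \textbf{$k$-slow} if $\Delta_{n+1}\ge\theta\Delta_n$ for all $n\ge0$.

Suppose that $z$ is not $k$-slow. Let $n$ be the first index at which the inequality fails, and let $\ba$ be the prefix of $z$ of length $n$. Then
\begin{equation}\label{E:Delta}
\Delta_j\ge R_k\quad(0\le j\le n),\qquad\Delta_n\ge(1-1/\theta)(\Delta_0+\cdots+\Delta_n).
\end{equation}
Moreover, $S_n+S_{n+1}>t(\ba)$, where
\[
t(\ba):=R_{n+k}+R_{n+k+1}-(1+\theta)\Delta_n\ge(2/\sigma-1-\theta)R_k.
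\]
By \eqref{E:approx}, the points that lead to a given $\ba$ form a set of diameter $O(e^{-t(\ba)})$. By \eqref{E:Rn} and \eqref{E:Delta},
\[
\varphi(t(\ba))\ge2R_{n+k}-\sigma(1+\theta)\Delta_n\ge2S_n+\eta(\Delta_0+\cdots+\Delta_n).
\]
In other words,
\[
f(e^{-t(\ba)})\le e^{-\eta R_k}\prod_{j=1}^n|q_j/q_{j-1}|^{-2}e^{-\eta\Delta_j}.
\]

Fix $a_1,\ldots,a_{j-1}$. By \eqref{E:lattice}, the digits $a_j$ for which $\Delta_j$ lies in a given unit interval contribute $O(1)$ to $\sum|q_j/q_{j-1}|^{-2}$. So the sum of the $j$th factor over the digits with $\Delta_j\ge R_k$ is at most $Ce^{-\eta R_k}$, which is less than $1/2$ for large $k$. Summing over $a_n,\ldots,a_1$ in turn, and then over $n$, we get $\sum_\ba f(e^{-t(\ba)})\le2e^{-\eta R_k}$.

This bound is summable in $k$. By Lemma \ref{L:HC}, almost every $z$ is $k$-slow for some large $k$. Such a point has $\Delta_n>0$ for all $n$, and so $|a_n(z)|\le|q_n|+1\le Y_{n+k+1}$. If it lies in $E(\Phi)$, then $\Phi(n)\le Y_{n+k+1}$ infinitely often. This proves the null case.

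\subsection{Lower bound}
Let $k'\in\N$, $L=5/(1-\sigma)$ and $y_n=R_{n+k'}+Ln$. For large $n$,
\[
\varphi(y_n+y_{n+1})\le2R_{n+k'}+\sigma L(2n+1)\le2y_n-5n.
\]
Given $k$, by \eqref{E:Rn} we can choose $k'$ so that $y_n-y_{n-1}\ge R_{n+k}$ for all $n$. By Lemma \ref{L:Cantor}, the set of $z$ with $|a_n(z)|\ge Y_{n+k}$ for all large $n$ is not null. If $\Phi(n)\le Y_{n+k}$ infinitely often, this set lies in $E(\Phi)$. \qed

\section{Proof of Theorem \ref{T:one}}\label{S:one}

We compare $\log|a_n|$ with a family of barriers $x(n+\kappa)$, $\kappa\in\mathbb R$. Almost every point stays below one of them, and each digit close to the barrier forces $\kappa$ to decrease. When the two conditions of the theorem hold, this can happen only finitely many times.

\subsection{The barriers}
Let $\tau\in\{-1,1\}$ and $\gamma=2\beta+\frac12$. For large real $u$, define $x(u)$ and $\Pi(u)$ by
\begin{align}
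\li(2\pi x(u))&=2\pi\bigl(u+\gamma\log\log u+\tau(\log u)^{-1/2}\bigr),\label{E:x}\\
\Pi(u)&=e^{x(u)}u^{-2\beta}e^{\frac\tau2\sqrt{\log u}}.\label{E:Pi}
\end{align}
For fixed $\kappa$ and $n\to\infty$, definition \eqref{E:x} shows that
\begin{equation}\label{E:omega}
\log\Phi(n)\le x(n+\kappa)\quad\text{if and only if}\quad\omega(n)\le\kappa+o(1),
\end{equation}
where the term $o(1)$ does not depend on $\Phi$.

\begin{lem}\label{L:barrier}
As $u\to\infty$, we have $x(u)=u\log u+u\log\log u+O(u)$. Both $x'(u)$ and $(\log\Pi)'(u)$ equal $\log u+\log\log u+O(1)$. Moreover,
\begin{equation}\label{E:ratio}
\frac{\Pi(u)}{\Pi(u-1)}=2\pi x(u)-(\tau+o(1))\frac\pi2\sqrt{\log u}.
\end{equation}
\end{lem}
\begin{proof}
Put $\Lambda(u)=\log(2\pi x(u))$. From $\li(y)=(y/\log y)(1+O(1/\log y))$ we get $x(u)=u\Lambda(u)(1+O(1/\log u))$ and $\Lambda(u)=\log u+\log\log u+O(1)$. Differentiating \eqref{E:x} gives
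\[
x'(u)=\Lambda(u)\Bigl(1+\frac\gamma{u\log u}-\frac{\tau}{2u(\log u)^{3/2}}\Bigr)
=\Lambda(u)+\frac\gamma u-\frac{\tau+o(1)}{2u\sqrt{\log u}}.
\]
This proves the first two assertions. Next, $\Lambda'=x'/x=1/u+O(1/(u\log u))$, so $\int_{u-1}^u\Lambda=\Lambda(u)-1/(2u)+O(1/(u\log u))$. As $\gamma-\frac12=2\beta$, we obtain
\[
x(u)-x(u-1)=\Lambda(u)+\frac{2\beta}u-\frac{\tau+o(1)}{2u\sqrt{\log u}},\qquad
\log\frac{\Pi(u)}{\Pi(u-1)}=\Lambda(u)-\frac{\tau+o(1)}{4u\sqrt{\log u}}.
\]
Exponentiating gives \eqref{E:ratio}.
\end{proof}

To control the logarithmic factor in $f$, call $\ba\in\Omega(n)$ \textbf{small} if $\log|q(\ba)|<n^2$. For $n\ge1$, \eqref{E:lattice} gives
\begin{equation}\label{E:small}
\sum_{\ba\in\Omega(n)\text{ small}}\rho(\ba)\le e^n\sum_{\ba\in\Omega(n)}|q(\ba)|^{-2-1/n}\le(Cn)^n.
\end{equation}

\subsection{Upper bound}
Take $\tau=-1$ and assume that both conditions of the theorem hold. Let $\cB(\kappa)$ be the set of $z\in\X$ with $\log|a_n(z)|\le x(n+\kappa)$ for all large $n$.

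\emph{Step 1: small words.} Put $X_n=(n\sqrt{\log n})^n$ for $n\ge2$. By \eqref{E:small}, the sum of $f(\rho(\ba)/X_n)$ over the small words of length $n$ is $\ll n^{2|\beta|}(C/\sqrt{\log n})^n$, which is summable. For fixed $\kappa$ and large $n$ we have $e^{x(n+1+\kappa)}\ge X_n$. By Lemma \ref{L:HC}, we may discard a null set and assume the following of every point we consider: for each $\kappa$, only finitely many $n$ are such that $(a_1,\ldots,a_n)$ is small and $\log|a_{n+1}|>x(n+1+\kappa)$.

\emph{Step 2: crossing a barrier.} Let $\ba\in\Omega(m)$, with $m+\kappa$ large. Let $n\ge m$ and $v=n+1+\kappa$. Consider the words $\bc\in\Omega(n)$ that begin with $\ba$ and satisfy $\log|c_j|\le x(j+\kappa)$ for $m<j\le n$. We call the sets $\cC(\bc;e^{x(v)})$ the \textbf{crossing sets} of $(\ba,\kappa)$. They have diameter $O(r(\bc))$, where $r(\bc)=\rho(\bc)e^{-x(v)}$. By \eqref{E:lattice} and \eqref{E:ratio},
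\[
\sum_\bc\rho(\bc)\le\rho(\ba)\prod_{j=m+1}^n\bigl(2\pi x(j+\kappa)+O(1)\bigr)\le\rho(\ba)\frac{\Pi(v-1)}{\Pi(m+\kappa)}.
\]
Since $\Pi(v-1)\le\Pi(v)/v$, definition \eqref{E:Pi} yields
\begin{equation}\label{E:cross}
v^{2\beta}(\log v)^{|\beta|}\sum_\bc r(\bc)\le\frac{\rho(\ba)}{\Pi(m+\kappa)}\cdot\frac{(\log v)^{|\beta|}}{v\,e^{\frac12\sqrt{\log v}}}.
\end{equation}
The sum of the last fraction over $n\ge m$ is $O(1)$.

\emph{Step 3: almost every point lies in some $\cB(k)$.} Apply Step 2 to the empty word and a large integer $\kappa=k$. If $\bc$ is not small, then
\[
v^2/k^2\ll n^2+1\le\log(1/r(\bc))\ll v^2\log v,
\]
so $f(r(\bc))\ll k^{2|\beta|}v^{2\beta}(\log v)^{|\beta|}r(\bc)$. By \eqref{E:cross}, the sum of $f(r(\bc))$ over all $n$ and all such $\bc$ is $\ll k^{2|\beta|}/\Pi(k)$. This is summable in $k$.

A point outside $\bigcup_k\cB(k)$ lies in a crossing set for each large $k$, and the length of the corresponding word tends to infinity with $k$. By Step 1, this word is not small when $k$ is large. Lemma \ref{L:HC} shows that such points form a null set.

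\emph{Step 4: lowering the barrier.} Fix $k$. By the first condition and \eqref{E:omega}, there is $\kappa_0<k$ with $\log\Phi(n)>x(n+\kappa_0)$ for all large $n$. Thus $E(\Phi)\cap\cB(\kappa_0)=\emptyset$. By the second condition, the set $I=\{n:\log\Phi(n)\le x(n+k)\}$ satisfies $\sum_{n\in I}n^{2\delta-1}<\infty$ for some $\delta\in(0,1)$. We claim that
\begin{equation}\label{E:lower}
\bigl(E(\Phi)\cap\cB(\kappa)\bigr)\setminus\cB(\kappa-\delta)\quad\text{is null for every }\kappa\le k.
\end{equation}
Finitely many applications of \eqref{E:lower} show that $E(\Phi)\cap\cB(k)$ is null. By Step 3, this will finish the proof of the upper bound.

To prove \eqref{E:lower}, it suffices to consider the points that have a given prefix, of large length $m_0$, and satisfy $\log|a_j|\le x(j+\kappa)$ for all $j>m_0$. Constants may now depend on this prefix and on $k,\kappa,\kappa_0$. Suppose that such a point has $|a_m|\ge\Phi(m)$ with $m>m_0$. Then $m\in I$, and $\log|a_m|$ lies in the interval $(x(m+\kappa_0),x(m+k)]$, which has length $O(\log m)$. Let $\mathcal W_m$ be the set of prefixes of length $m$ that arise in this way. By \eqref{E:lattice} and Lemma \ref{L:barrier},
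\[
\sum_{\ba\in\mathcal W_m}\rho(\ba)\ll\Pi(m+\kappa-1)\log m\ll\frac{\Pi(m+\kappa)}m\le m^{2\delta-1}\Pi(m+\kappa-\delta).
\]
Consider the crossing sets of $(\ba,\kappa-\delta)$, for all $m\in I$ with $m>m_0$ and all $\ba\in\mathcal W_m$, whose word $\bc$ is not small. They satisfy $v^2\ll\log(1/r(\bc))\ll v^2\log v$. By \eqref{E:cross}, the sum of $f(r(\bc))$ over this family is $\ll\sum_{m\in I}m^{2\delta-1}<\infty$.

If one of our points lies in $E(\Phi)\setminus\cB(\kappa-\delta)$, then it has a prefix in $\mathcal W_m$ for infinitely many $m$, and it crosses the barrier $\kappa-\delta$ after each of them. By Step 1, it lies in infinitely many members of the family. Lemma \ref{L:HC} gives \eqref{E:lower}.

\subsection{Lower bound}
Take $\tau=1$ and assume that one of the two conditions fails. We choose numbers $\delta_i\in(0,2]$ and $\kappa_i=\kappa_{i-1}-\delta_i$, large integers $M_i$ with $M_{i+1}>2M_i$ and $|\kappa_i|\le\log M_i$, and non-empty sets of integers $I_i\subseteq[M_i,2M_i]$, such that for all $i\ge1$
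\begin{equation}\label{E:blocks}
\#I_i\ge M_i^{1-\delta_i}(\log M_i)^2,\qquad\log\Phi(n)\le x(n+\kappa_i)-1\quad(n\in I_i).
\end{equation}
By \eqref{E:omega} and Lemma \ref{L:barrier}, the second requirement holds if $M_i$ is large and $\omega\le\kappa_i-1$ on $I_i$.

If $\omega$ is not bounded below, take $\kappa_0=0$, $\delta_i=2$ and $I_i=\{M_i\}$, where $\omega(M_i)\le\kappa_i-1$. If the second condition fails for some $K$, take $\kappa_0=K+2$, $\delta_i=2^{-i}$ and $I_i=\{n\in[M_i,2M_i]:\omega(n)\le K\}$. Here the first requirement holds for arbitrarily large $M_i$, since otherwise the series would converge for $\eps=\delta_i/2$.

\subsubsection*{A measure on $E(\Phi)$}
Put $u_n=n+\kappa_i$ for $M_i\le n<M_{i+1}$, so that $u_n=n+O(\log n)$. Choose $m_i\in I_i$ uniformly and independently. Set $a_n=3$ for $n<M_1$. For $n\ge M_1$, choose $a_n$ with probability proportional to $|a_n+q_{n-2}/q_{n-1}|^{-2}$ among the Gaussian integers with
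\[
\begin{cases}
e^{x(u_n)-1}\le|a_n|\le e^{x(u_n)}&\text{if $n$ is one of the $m_i$},\\
3\le|a_n|<e^{x(u_n)-1}&\text{otherwise.}
\end{cases}
\]
By \eqref{E:blocks}, the resulting probability measure $\mu$ is carried by $E(\Phi)$.

The normalizing sum is at least $1$ in the first case. In the second case it is $2\pi x(u_n)-O(1)\ge\Pi(u_n)/\Pi(u_n-1)$, by \eqref{E:lattice} and \eqref{E:ratio}. A word $\bc$ of length $n\ge M_1$ and of positive mass determines those $m_i$ that do not exceed $n$. Therefore
\[
\mu(\cC(\bc))\ll\rho(\bc)\prod_{j=M_1}^n\frac{\Pi(u_j-1)}{\Pi(u_j)}\prod_{i:\,m_i\le n}\frac{2\pi x(u_{m_i})}{\#I_i},
\]
where constants may depend on the construction. By \eqref{E:blocks}, the $i$th factor of the second product is at most $M_i^{\delta_i}$. The first product telescopes to a constant times
\[
\frac1{\Pi(u_n)}\prod_{i\ge2:\,M_i\le n}\frac{\Pi(u_{M_i-1}-\delta_i)}{\Pi(u_{M_i-1})}.
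\]
Here the $i$th factor is at most $M_i^{-\delta_i}$, by the estimate for $(\log\Pi)'$. Hence
\begin{equation}\label{E:mubound}
\mu(\cC(\bc))\ll\rho(\bc)/\Pi(u_n).
\end{equation}

\subsubsection*{Conclusion}
We have $\log\Pi(u_n)=n\log n+n\log\log n+O(n)$. By \eqref{E:small} and \eqref{E:mubound}, the small words of length $n$ have total mass at most $(C/\log n)^n$. So, for some $n_0$, the points with no small prefix of length at least $n_0$ have positive mass. Let $\mu'$ be the restriction of $\mu$ to them.

Let $\ba b$ have length $n>\max\{n_0,M_1\}$ and positive $\mu'$-mass, and put $r=\rho(\ba)/|b|$. Then $n^2\ll\log(1/r)\ll n^2\log n$. By \eqref{E:Pi} and \eqref{E:mubound},
\[
f(r)\gg\rho(\ba)e^{-x(u_n)}n^{2\beta}(\log n)^{-|\beta|}\gg\frac{\rho(\ba)}{\Pi(u_n)}\gg|b|^2\mu'(\cC(\ba b)).
\]
Only finitely many shorter words have positive mass, so $\mu'$ satisfies \eqref{E:M1}. By Lemma \ref{L:mass}, $E(\Phi)$ is not null. \qed

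\begin{proof}[Proof of Corollary \ref{C:power}]
Let $f(r)=r^s$. For $s>1$, Lemma \ref{L:Z} says that $Z_{k+m}(1)\asymp Z_k(1)Z_m(1)$. Fekete's lemma, applied in both directions, shows that $P(s)$ exists and that $Z_n(u)\asymp e^{nP(s)}u^s$. Now apply Theorem \ref{T:above}. For $s<1$, apply Theorem \ref{T:below}, where $\log Y_n=(2/s-1)^n\log Y_0$. The case $s=1$ is part of Theorem \ref{T:one}.
\end{proof}

\section{Proof of Theorem \ref{T:nonBorel}}\label{S:nonBorel}

We use a classical theorem of Lusin and Sierpi\'nski \cite[Section 27.C]{Kec}: the well-ordered subsets of $\mathbb Q$ do not form a Borel subset of $\{0,1\}^{\mathbb Q}$.

\subsection{Construction of the gauge}
List the bounded gaps of the middle-third Cantor set in order of non-increasing length, and let $\alpha_1,\alpha_2,\ldots$ be their midpoints. These numbers form a set order-isomorphic to $\mathbb Q$, and
\begin{equation}\label{E:sep}
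|\alpha_i-\alpha_j|\ge3^{-i}/2\qquad(j\ne i).
\end{equation}
Put $n_i=100^i$ and $v_i=n_i+\alpha_i$. For $u\ge0$, define
\[
R(u)=u^4+\sum_{i\ge1}n_i^{5/2}\min\{1,\max\{0,u-v_i\}\}.
\]
This is a piecewise smooth increasing bijection of $[0,\infty)$, and $4u^3\le R'(u)\le4u^3+u^{5/2}$. Its increment is
\begin{equation}\label{E:J}
J(u):=R(u+1)-R(u)=(u+1)^4-u^4+\sum_{i\ge1}n_i^{5/2}\max\{0,1-|u-v_i|\}.
\end{equation}
Thus $J$ has a peak at each $v_i$, and the peaks have disjoint supports. Define $f$ through its function $\varphi$ by
\[
\varphi(R(u)+R(u+1))=2R(u)\quad(u\ge0),\qquad\varphi(t)=0\quad(t\le1).
\]
The derivative $\varphi'=2R'(u)/(R'(u)+R'(u+1))$ lies in $[0,2]$ and tends to $1$. So $f$ is a gauge of index $1$, and $f(r)/r^2$ is non-increasing.

Put $n_0=-1$. For $A\subseteq\N$ and $n_{i-1}<n\le n_i$, define
\[
\log\Phi_A(n+1)=\begin{cases}J(v_i)-2n_i^2&\text{if }i\in A,\\ 2J(v_i)&\text{if }i\notin A.\end{cases}
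\]
Since $4n_i^3\le J(v_i)\le5n_i^3$, the function $\Phi_A$ is non-decreasing and exceeds $2$. The map $A\mapsto\Phi_A$ is continuous on $\{0,1\}^{\N}$. Theorem \ref{T:nonBorel} therefore follows from the next proposition.

\begin{prop}
The set $E(\Phi_A)$ is null if and only if $\{\alpha_i:i\in A\}$ is well ordered.
\end{prop}

\subsection{Upper bound}
We first show that almost every $z$ satisfies
\begin{equation}\label{E:growth}
\varphi(S_n+S_{n+1})\le2S_n+3n\log(S_n+3)\qquad\text{for all large }n.
\end{equation}
For $\ba\in\Omega(n)$, let $t$ be such that $\varphi(t)$ equals the right-hand side. The points of $\cC(\ba)$ that violate the inequality form a set of diameter $O(e^{-t})$, and $f(e^{-t})=\rho(\ba)(S_n+3)^{-3n}$. Put $\theta_j=|q_j/q_{j-1}|>1$. As $S_n\ge\log\theta_j$ and $S_n+3\ge cn$ for some $c>0$,
\[
\sum_{\ba\in\Omega(n)}\rho(\ba)(S_n+3)^{-3n}\le(cn)^{-n}\sum_{\ba\in\Omega(n)}\prod_{j=1}^n\frac1{\theta_j^2(3+\log\theta_j)^2}\le(C/n)^n.
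\]
Now Lemma \ref{L:HC} gives \eqref{E:growth}.

Suppose that $E(\Phi_A)$ is not null, and fix $z\in E(\Phi_A)$ that satisfies \eqref{E:growth}. Constants may depend on $z$. Write $S_n=R(u_n)$ and $w_n=\max\{u_n,n\}$. We have $\varphi(S_n+R(u_n+1))=2S_n$, and $\varphi'\ge1/2$ eventually. So, for large $n$,
\begin{equation}\label{E:step}
R(u_{n+1})\le R(u_n+1)+O(n\log w_n).
\end{equation}
As $R'(u)\ge4u^3$, this implies $w_{n+1}\le w_n+1+n^{-3/2}$ for large $n$. Hence
\begin{equation}\label{E:lead}
w_m-m\le w_n-n+3n^{-1/2}\qquad(m>n,\ n\text{ large}).
\end{equation}
In particular, $u_n\le w_n\le n+O(1)$. By \eqref{E:step},
\[
\log|a_{n+1}|=S_{n+1}-S_n+O(1)\le J(u_n)+O(n\log n).
\]

Take a large $n$ with $|a_{n+1}|\ge\Phi_A(n+1)$, and let $n_{i-1}<n\le n_i$. Since $u_n\le n_i+O(1)$, we have $J(u_n)\le(1+o(1))J(v_i)$. So $i\in A$ and $J(u_n)\ge J(v_i)-O(n_i^2)$. The polynomial part of \eqref{E:J} at $u_n$ exceeds its value at $v_i$ by at most $O(n_i^2)$. Hence the sum in \eqref{E:J} is at least $n_i^{5/2}-O(n_i^2)$ at $u_n$. The later peaks vanish at $u_n$, and the earlier ones have height at most $10^{-5}n_i^{5/2}$. Therefore $|u_n-v_i|\ll n_i^{-1/2}=10^{-i}$. It follows that $\ell:=n_i-n$ is a bounded non-negative integer, and that
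\[
w_n-n=\ell+\alpha_i+O(10^{-i}).
\]

Infinitely many $i\in A$ arise in this way with the same value of $\ell$. For two of them, $i<j$, inequality \eqref{E:lead} gives $\alpha_j\le\alpha_i+O(10^{-i})$. By \eqref{E:sep}, this forces $\alpha_j<\alpha_i$ once $i$ is large. So $\{\alpha_i:i\in A\}$ is not well ordered.

\subsection{Lower bound}
Suppose that $\{\alpha_i:i\in A\}$ is not well ordered. Then there are $i_1<i_2<\cdots$ in $A$ with $\alpha_{i_1}>\alpha_{i_2}>\cdots$. Given $n\ge1$, let $k$ be the least index with $n\le n_{i_k}+1$, and put
\[
u_n=n+\alpha_{i_k}+n^{-1/2},\qquad y_n=R(u_n).
\]
Then $u_{n+1}-u_n\to1$ and $u_n+1-u_{n+1}\gg n^{-3/2}$. So $y_{n+1}-y_n\to\infty$, and $y_{n+1}\le R(u_n+1)-cn^{3/2}$ for some $c>0$. For large $n$ it follows that
\[
\varphi(y_n+y_{n+1})\le2y_n-\tfrac c2n^{3/2}\le2y_n-5n.
\]
Now let $i=i_k$ and $n=n_i$, with $k$ large. Then $u_n=v_i+n^{-1/2}$ and $u_{n+1}=u_n+1-O(n^{-3/2})$. By \eqref{E:J},
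\[
y_{n+1}-y_n=J(u_n)-O(n^{3/2})\ge J(v_i)-n^2-O(n^{3/2})\ge\log\Phi_A(n+1).
\]
Hence $E(\Phi_A)$ contains the set in Lemma \ref{L:Cantor}, and it is not null. \qed

\section{Concluding remarks and open problems}\label{S:final}

In each of the cases $B=1$, $(B,b)=(\infty,1)$ and $b=\infty$, the dimension of $E(\Phi)$ does not depend on $\Phi$. Hausdorff measures do distinguish between these sets, as the following examples show.

\begin{enumerate}[\rm i.]
\item Let $f(r)=r^2(\log1/r)^\beta$ with $\beta\ge0$. We have $(n-1)\log\psi\le S_n\le\sum_{j\le n}\log(1+|a_j|)$, and $\Leb\{|a_j|\ge X\}\ll X^{-2}$ by \eqref{E:area}. Hence $Z_n(u)\asymp u^2(n+\log(e/u))^\beta$. So $E(\Phi)$ is $\cH^f$-full exactly when $\sum n^\beta\Phi(n)^{-2}=\infty$. The case $\beta=0$ is the theorem of \cite{GR}.
\item Let $\Phi(n)=(cn\log n)^n$ for large $n$. The expansion $\li(y)=y/(\log y-1+O(1/\log y))$ shows that $\omega(n)\to-\infty$ if $c\le2\pi/e$, and that $\omega(n)\to\infty$ otherwise. Thus $\cH^1(E(\Phi))$ is infinite for $c\le2\pi/e$ and zero for $c>2\pi/e$.
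\item Let $f(r)=(\log1/r)^{-\beta}$ with $\beta>0$. Then $R_{n+1}=e^{2R_n/\beta}-R_n$ in \eqref{E:Rn}. So, whatever $\beta$ is, $E(\Phi)$ is $\cH^f$-full exactly when, for some $k$, the value $\Phi(n)$ is infinitely often below a tower of $n+k$ exponentials.
\end{enumerate}

The last question in \cite{BGH} asks whether the dimension of $E(\Phi)$ is always twice that of $E_{\mathbb R}(\Phi)$. The answer is negative for $\Phi(n)=B^n$ with $B$ large. By \eqref{E:lattice}, we have $B\le B^{s_B}=e^{P(s_B)}\ll1/(s_B-1)$, so $s_B-1\ll1/B$. By \cite{WW}, the real dimension $t_B$ is the limit of the roots $t$ of
\[
\sum_{A_1,\ldots,A_n\ge1}\bigl(B^nq_n(A_1,\ldots,A_n)^2\bigr)^{-t}=1.
\]
Since $q_n\le\prod(A_j+1)$, it satisfies $B^{t_B}\ge\sum_{A\ge2}A^{-2t_B}\gg1/(2t_B-1)$. If $s_B=2t_B$, these bounds give $B^{s_B/2}\gg B$. This fails for large $B$, because $s_B\to1$.

Two natural problems remain open. First, we have no explicit criterion for gauges of index $2$ that are not submultiplicative, and we do not know whether Theorem \ref{T:nonBorel} has an analog for them. Second, the gauge in Theorem \ref{T:nonBorel} has an oscillating local exponent $\varphi'$. It would be interesting to know whether Theorem \ref{T:one} extends to all gauges of index $1$ for which $\varphi'$ is monotone, such as $r\exp(\pm(\log1/r)^\alpha)$ with $0<\alpha<1$.

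\end{document}
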